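\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\inv}{^{-1}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\h}{\mathfrak h}
\newcommand{\g}{\mathfrak g}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Mirror integrals and the quantum Toda lattice]
{Mirror integrals solve the quantum Toda lattice: a proof by change of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Rietsch's theorem that the oscillatory integrals
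on the mirror of a full flag variety solve the whole quantum Toda lattice,
in every Lie type. We extend the integrand to a Whittaker function on the
big cell. After one change of the integration variable, the Casimir
operators annihilate it pointwise. The proof uses no Whittaker modules and
no invariant pairing, and its only Jacobian computation takes place in
$SL_2$.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{}
Let $G$ be a simple complex algebraic group with Cartan subalgebra $\h$.
Rietsch's mirror \cite{R1} of the flag variety $G^\vee/B^\vee$ is a family
of affine varieties $Z_h$, $h\in\h$, each with a function $\cF_h$ and a
volume form $\omega$. The main theorem of \cite{R2} says that the integrals
\begin{equation}\label{e:S}
S_\Gamma(h)=\int_{\Gamma_h}e^{\cF_h}\,\omega
\end{equation}
solve the quantum Toda lattice of $G$. By Kim's theorem \cite{Kim} this
system is the quantum differential equation of $G^\vee/B^\vee$. The purpose
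of this note is to give a simpler proof of Rietsch's theorem.

\subsection{}
The argument can be seen in the case $G=SL_2$. Put
$e^h=\operatorname{diag}(q^{1/2},q^{-1/2})$, so that the integrand is
$e^{-(a+q/a)}\,da/a$. Extend it to the matrices
$g=\left(\begin{smallmatrix}1&r\\0&1\end{smallmatrix}\right)e^h
\left(\begin{smallmatrix}1&0\\s&1\end{smallmatrix}\right)$
as the Whittaker function
\[
\cW(g)=e^{-r}\,q^{1/2}\,e^{s}\ e^{-(a+q/a)}\,\frac{da}a .
\]
The substitution $a\mapsto qa/(1+as)$ turns this into
\[
\Phi\left(g\left(\begin{smallmatrix}1&a\\0&1\end{smallmatrix}\right)\right)
e^{-1/a}\,\frac{da}a,
\qquad\text{where}\quad \Phi(g)=\frac{e^{-g_{12}/g_{22}}}{g_{22}} .
\]
The function $\Phi$ transforms by a character under right translation by
lower triangular matrices. It is therefore an eigenfunction of the Casimir
operator, and so are its translates. Undoing the substitution contributes
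only exact forms, and the Toda equation follows. The same steps work for
every $G$.

\subsection{}
The theorem was first proved in type $A$ by Givental \cite{Giv}. Gerasimov,
Kharchev, Lebedev and Oblezin \cite{GKLO} recognized his integral as a
pairing of two Whittaker vectors. This is also the method of \cite{GLO},
which gives explicit formulas in the classical types, and of \cite{R2} in
general type. Lam \cite{Lam} recast Rietsch's proof in terms of geometric
crystals and extended it to arbitrary eigenvalues, working on the totally
positive cycle and referring elsewhere for convergence. These two are the
most direct earlier proofs for the whole system in general type that we know.
Chhaibi \cite{Chh} treats the quadratic Hamiltonian on the totally positive
cycle using Brownian motion. Chow \cite{Chow} proves a much stronger
statement, an isomorphism of $D$-modules for every $G^\vee/P^\vee$, using
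the affine Grassmannian.

\subsection{}
The proof in \cite{R2} determines how $\omega$ transforms under all of $G$,
builds two Whittaker modules, and shows by means of a second volume form
that they are invariantly paired. It then identifies \eqref{e:S} with a
matrix coefficient, which requires care because the group does not act on
these modules. We need only the transformation of $\omega$ under one Borel
subgroup (Lemma~\ref{l:omega}) and one identity for the integrand
(Lemma~\ref{l:key}). Integration comes last, and a cutoff function takes the
place of Stokes' formula on a compactification.

The ingredients have precedents. Lemma~\ref{l:omega} is a special case of
\cite[Propositions 5.1 and 5.2]{R2}. We reprove it from the rank one
identity used there, moving a Borel element through a product one factor at
a time, as in the products of unipotent crystals of \cite{BK}. Our function
$\Phi$ is, up to conventions, the first Whittaker vector of \cite{GKLO,R2}.
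Integrating translates of such a function against a character is the idea of
Jacquet's integral \cite{Jac}. The simplification comes from applying the
Casimir operators to the integrand before integrating.

\section{Notation and Preliminaries}

Take $G$ simply connected, with opposite Borel subgroups $B_\pm=TU_\pm$ and
Lie algebras $\g,\mathfrak b_\pm,\h,\mathfrak u_\pm$. The simple roots are
$\alpha_i$, $i\in I$, and $\h_\R\subset\h$ is the subspace on which they are
real. Choose root vectors with $[e_i,f_i]=\alpha_i^\vee$, and put
$x_i(a)=\exp(ae_i)$ and $y_i(a)=\exp(af_i)$. Let $e_i^*:U_+\to\C$ and
$f_i^*:U_-\to\C$ be the homomorphisms with
$e_i^*(x_j(a))=f_i^*(y_j(a))=\delta_{ij}a$. We fix $z>0$ and set
\[
\chi_+=-\frac1z\sum_i e_i^*,\qquad \chi_-=\frac1z\sum_i f_i^* .
\]
The half-sum $\rho$ of the positive roots is also regarded as a character of
$B_-$. Thus $\rho(e^h)=e^{\rho(h)}$ and $\rho(s^{\alpha_i^\vee})=s$. The
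invariant form is normalized so that long roots have
$\langle\alpha,\alpha\rangle=2$.

Let $\dot w_0$ represent the longest Weyl group element, of length $N$, and
let
\[
\cR=(U_+B_-\cap U_-\dot w_0B_-)/B_-\ \subset\ G/B_- .
\]
This is a $T$-stable open subset. Each $p\in\cR$ can be written uniquely as
\[
p=p_+B_-=p_-\dot w_0B_-,\qquad p_\pm\in U_\pm ,
\]
and $p\mapsto(p_+,p_-)$ embeds $\cR$ as a closed subvariety of
$U_+\times U_-\cong\C^{2N}$. We write $\Omega^k$ for the regular algebraic
$k$-forms on $\cR$, and $\kappa_g$ for left translation by $g$ on $G/B_-$.
For $\xi\in\g$ we let $\iota_\xi$ denote contraction with the vector field
that generates $\kappa_{\exp(s\xi)}$.

We let $\mathcal U(\g)$ act on holomorphic functions on open subsets of $G$
by left-invariant differential operators. Its center $\cZ(\g)$ then commutes
with right translations as well. By the definition of the Harish-Chandra
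homomorphism $\gamma$ (see \cite[Chapter~V]{Kn}), each $c\in\cZ(\g)$
satisfies
\begin{equation}\label{e:HC}
c\in P_c+\mathcal U(\g)\mathfrak u_-,\qquad
\gamma(c)(\lambda)=P_c(\lambda+\rho),
\end{equation}
for a unique $P_c\in\mathcal U(\h)=\C[\h^*]$. Put
$\cZ_+=\{c\in\cZ(\g)\mid\gamma(c)(0)=0\}$.

\section{The quantum Toda lattice}

We recall the definition due to Kazhdan and Kostant \cite{Kos,Et}. A
holomorphic function $\phi$ near a point $h_0\in\h$ extends to a
\emph{Whittaker function} near $e^{h_0}\in G$ by
\begin{equation}\label{e:hat}
\hat\phi(ue^hv)=e^{\chi_+(u)+\rho(h)+\chi_-(v)}\,\phi(h),
\qquad u\in U_+,\ v\in U_- .
\end{equation}
The \emph{Toda operator} $D_c$ attached to $c\in\cZ(\g)$ is the differential
operator on $\h$ given by
\begin{equation}\label{e:D}
(D_c\phi)(h)=e^{-\rho(h)}\,(c\,\hat\phi)(e^h).
\end{equation}
It also acts on smooth functions on open subsets of $\h_\R$. The
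\emph{quantum Toda lattice} is the system $D_cS=0$, $c\in\cZ_+$. (In
\cite{R2} the action is by right-invariant operators. This replaces $c$ by
its antipode and gives the same system.)

For example, let $H_j$ be an orthonormal basis of $\h_\R$ and let
$[e_\alpha,f_\alpha]=\alpha^\vee$. The quadratic element of $\cZ_+$ with
$\gamma(c_2)(\lambda)=\langle\lambda,\lambda\rangle$ is
\[
c_2=\sum_j\bigl(H_j-\rho(H_j)\bigr)^2
+\sum_{\alpha>0}\langle\alpha,\alpha\rangle\,e_\alpha f_\alpha .
\]
By \eqref{e:hat}, $(e_\alpha f_\alpha\hat\phi)(e^h)$ equals
$-z^{-2}e^{\alpha(h)}\hat\phi(e^h)$ if $\alpha$ is simple, and zero
otherwise. This gives the quantum Toda Hamiltonian
\begin{equation}\label{e:H}
\mathcal H=\frac12D_{c_2}=\frac12\Delta-\frac1{z^2}\sum_i d_i\,e^{\alpha_i},
\qquad d_i=\frac{\langle\alpha_i,\alpha_i\rangle}2 .
\end{equation}

\section{The $N$-form on $\cR$}

Fix any reduced word $\mathbf i=(i_1,\dots,i_N)$ for $w_0$. The map
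\[
(a_1,\dots,a_N)\mapsto x_{i_1}(a_1)\cdots x_{i_N}(a_N)B_-
\]
identifies $(\C^*)^N$ with an open subset $\cR_{\mathbf i}$ of $\cR$
\cite{BZ}. The form in \eqref{e:S} is defined in these coordinates by
\[
\omega=\frac{da_1}{a_1}\wedge\dots\wedge\frac{da_N}{a_N}.
\]
For $b\in B_-$ and $p\in\cR$ with $bp\in\cR$, define $b'\in B_-$ by
\begin{equation}\label{e:bprime}
b\,p_+=(bp)_+\,b' .
\end{equation}

\begin{lem}\label{l:omega}
The form $\omega$ is regular on $\cR$, and for $b\in B_-$ we have
\[
\kappa_b^*\,\omega=\frac{\rho(b')}{\rho(b)}\,\omega .
\]
\end{lem}

\begin{proof}
Fix $i\in I$ and write $b=t\,y_i(s)\,r$ with $t\in T$ and $r\in\ker f_i^*$.
The group $\ker f_i^*$ is the unipotent radical of the parabolic subgroup
generated by $B_-$ and $x_i(\C)$, so $x_i(a)$ normalizes it. The $SL_2$
identity
\[
y_i(s)\,x_i(a)=x_i\Bigl(\frac a{1+as}\Bigr)\,(1+as)^{-\alpha_i^\vee}\,
y_i\Bigl(\frac s{1+as}\Bigr)
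\]
therefore gives $b\,x_i(a)=x_i(\tilde a)\,\tilde b$ with $\tilde b\in B_-$,
where
\[
\tilde a=\frac{\alpha_i(t)\,a}{1+as},\qquad
\rho(\tilde b)=\frac{\rho(b)}{1+as}.
\]
Hence, for fixed $b$,
\begin{equation}\label{e:rankone}
\frac{d\tilde a}{\tilde a}=\frac{\rho(\tilde b)}{\rho(b)}\,\frac{da}a .
\end{equation}

Now let $p\in\cR_{\mathbf i}$ be generic. Put $b_0=b$ and define
successively $b_{k-1}x_{i_k}(a_k)=x_{i_k}(\tilde a_k)\,b_k$. Then the
$\tilde a_k$ are the coordinates of $bp$, and $b_N=b'$. Since $b_{k-1}$
depends only on $a_1,\dots,a_{k-1}$, formula \eqref{e:rankone} shows that
\[
\frac{d\tilde a_k}{\tilde a_k}\equiv
\frac{\rho(b_k)}{\rho(b_{k-1})}\,\frac{da_k}{a_k}
\quad\text{modulo } da_1,\dots,da_{k-1}.
\]
In the wedge product the factors telescope, which proves the formula.

Finally, the $B_-$-orbit of any $p\in\cR$ contains $\cR$. So we can choose
$b$ with $bp\in\cR_{\mathbf i}$, and then
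$\omega=\rho(b)\rho(b')\inv\kappa_b^*\omega$ is regular at $p$.
\end{proof}

\section{The mirror family}

In \cite[Section~6]{R2} the mirror fibers and the superpotential are
\[
Z_h=U_+e^hU_-\cap B_-\dot w_0,\qquad
\cF_h(ue^h\bar u\inv)=\frac1z\sum_i\bigl(e_i^*(u)+f_i^*(\bar u)\bigr).
\]
The element $ue^h\bar u\inv$ lies in $B_-\dot w_0$ exactly when
$u\inv B_-=e^h\bar u\inv\dot w_0B_-$. Calling this point $p$, we obtain an
isomorphism $Z_h\cong\cR$ under which $u=p_+\inv$ and
$\bar u=e^{-h}p_-\inv e^h$. This is the trivialization that \cite{R2} uses
both to put $\omega$ on $Z_h$ and to translate cycles between fibers.
From now on we work on $\cR$, where
\begin{equation}\label{e:F}
\cF_h(p)=\chi_+(p_+)-\chi_-(e^{-h}p_-e^h)
=-\frac1z\sum_i\bigl(e_i^*(p_+)+e^{\alpha_i(h)}f_i^*(p_-)\bigr).
\end{equation}

\section{Cycles for integration}

A \emph{chain} will mean a locally finite oriented semianalytic chain in
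$\cR$. Its boundary is characterized by Stokes' formula for compactly
supported forms \cite{Her}. Using the norm and volume induced from
$\C^{2N}$, we say that a chain $E$ \emph{decays at $h$} if
\begin{equation}\label{e:decay}
\int_E(1+\|p\|)^k\,|e^{\cF_h}|\,d\mathrm{vol}<\infty
\qquad\text{for all }k\ge0 .
\end{equation}

\begin{defn}\label{d:adm}
Let $\cO$ be open in $\h$ or in $\h_\R$. A family
$\Gamma=(\Gamma_h)_{h\in\cO}$ of $N$-cycles is \emph{admissible} if every
point of $\cO$ has a neighborhood $V\subset\cO$ for which there is an
$N$-cycle $C$ with the following property. For each $h\in V$ there is a
chain $E_h$ with $\partial E_h=\Gamma_h-C$, and $\Gamma_h$, $C$ and $E_h$
all decay at $h$.
\end{defn}

This spells out the two requirements of \cite[Section~7.3]{R2}. The first is
that $\Re\cF_h\to-\infty$ along $\Gamma_h$, which is imposed there to obtain
the convergence \eqref{e:decay}; see \cite[Remark~10.1]{R2}. For this the
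cycle must be semianalytic also at infinity, say in $\mathbb P^{2N}$. Then
its volume grows polynomially, and \L ojasiewicz's inequality gives
$\Re\cF_h\le-\|p\|^\varepsilon$ on it outside a compact set, for some
$\varepsilon>0$. The second requirement is continuity of the family, in the
sense that nearby cycles are equivalent to translates of a single cycle. In
our trivialization all these translates are the same cycle $C$. For the two
distinguished families of \cite{R2}, the compact torus $\{|a_k|=1\}$ and the
positive part $\{a_k>0\}$, one can take $E_h=0$.

\begin{lem}\label{l:int}
Let $\Gamma$, $V$ and $C$ be as in Definition~\ref{d:adm}, and let $h\in V$.
\begin{enumerate}
\item $\int_Cd(e^{\cF_h}\eta)=0$ for every $\eta\in\Omega^{N-1}$.
\item $S_\Gamma$ is smooth, and holomorphic if $\cO$ is open in $\h$. For
every differential operator $D$ in the variable $h$,
\[
DS_\Gamma(h)=\int_C(De^{\cF_h})\,\omega .
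\]
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $E$ and $\partial E$ decay at $h$, and that
$\theta\in e^{\cF_h}\Omega^{\dim E-1}$. Let $\sigma$ be a smooth compactly
supported function on $\C^{2N}$ equal to $1$ near $0$. Apply Stokes' formula
to $\sigma(p/R)\,\theta$ and let $R\to\infty$. Regular forms on $\cR$ are
restrictions of polynomial forms, and the differential of $\sigma(p/R)$ is
$O(1/R)$. So \eqref{e:decay} and dominated convergence give
$\int_Ed\theta=\int_{\partial E}\theta$. The case $E=C$ is (1). The case
$E=E_h$, with the closed form $\theta=e^{\cF_h}\omega$, gives
$S_\Gamma(h)=\int_Ce^{\cF_h}\omega$.

It remains to differentiate under the integral. The functions
$q_i=e^{\alpha_i(h)}$ are local coordinates on $V$, and $\Re\cF_h(p)$ is a
real affine function of them by \eqref{e:F}. On a small cube in these
coordinates, $|e^{\cF_h}|$ is therefore bounded by the sum of its values at
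the vertices. Each derivative of $e^{\cF_h}$ is $e^{\cF_h}$ times a
polynomial in the $q_i$ and $f_i^*(p_-)$. Thus \eqref{e:decay} at the
vertices supplies a dominating function.
\end{proof}

\section{Statement of the main theorem}

\begin{thm}[{Rietsch \cite[Theorem~8.1]{R2}}]\label{t:main}
For every admissible family $\Gamma$, the integral \eqref{e:S} satisfies
$D_cS_\Gamma=0$ for all $c\in\cZ_+$. In particular $\mathcal HS_\Gamma=0$.
\end{thm}

\begin{rem}
The Hamiltonian is printed in \cite[(4.1)]{R2} without the constants $d_i$
of \eqref{e:H}, which do appear in \cite{GLO}. They equal $1$ in simply laced
type, and in general they are a matter of normalization. If $h_*\in\h_\R$ is
defined by $e^{\alpha_i(h_*)}=d_i$, then the operator without them
annihilates $S_\Gamma(h-h_*)$. Equivalently, one replaces $f_i^*$ by
$f_i^*/d_i$ in the superpotential. Outside simply laced type some such
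adjustment is needed, since the two operators have no common nonzero
solution.
\end{rem}

\section{A Whittaker function with values in $N$-forms}

Apply the extension \eqref{e:hat} to the integrand of \eqref{e:S}. For $g$
near a given point $e^{h_0}$, this gives a holomorphic $N$-form on $\cR$,
\[
\cW(g)=e^{\chi_+(u)+\rho(h)+\chi_-(v)}\ e^{\cF_h}\,\omega,
\qquad g=ue^hv .
\]
Define also a function $\Phi$ on $U_+B_-$ by
\[
\Phi(ub)=e^{\chi_+(u)}\rho(b),\qquad u\in U_+,\ b\in B_- .
\]

\begin{lem}\label{l:key}
Let $g=ub$ with $b=e^hv$. At every $p\in\cR$ with $bp\in\cR$,
\begin{equation}\label{e:key}
\kappa_b^*\,\cW(g)=\Phi(g\,p_+)\ e^{-\chi_-(p_-)}\,\omega .
\end{equation}
For fixed $p$, this function of $g$ is annihilated by $\cZ_+$.
\end{lem}

\begin{proof}
We have $(bp)_-=e^hvp_-e^{-h}$. So \eqref{e:F} and Lemma~\ref{l:omega} give
\[
\cF_h(bp)=\chi_+\bigl((bp)_+\bigr)-\chi_-(v)-\chi_-(p_-),
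\qquad
\kappa_b^*\omega=e^{-\rho(h)}\rho(b')\,\omega .
\]
The terms $\rho(h)$ and $\chi_-(v)$ cancel, leaving
\[
\kappa_b^*\,\cW(g)=e^{\chi_+(u\,(bp)_+)}\,\rho(b')\ e^{-\chi_-(p_-)}\,\omega .
\]
This is \eqref{e:key}, because $g\,p_+=u\,(bp)_+\,b'$ by \eqref{e:bprime}.

The function $\Phi$ is killed by $\mathfrak u_-$, and $H\Phi=\rho(H)\Phi$ for
$H\in\h$. Hence $c\,\Phi=\gamma(c)(0)\,\Phi$ for $c\in\cZ(\g)$, by
\eqref{e:HC}. The same equation holds for the right translate
$g\mapsto\Phi(g\,p_+)$, since $c$ is central.
\end{proof}

\begin{prop}\label{p:exact}
For $c\in\cZ_+$ and $h_0\in\h$ there is a form $\eta\in\Omega^{N-1}$ with
\[
(D_ce^{\cF_h})\big|_{h=h_0}\ \omega=d\bigl(e^{\cF_{h_0}}\eta\bigr).
\]
\end{prop}

\begin{proof}
Put $g_0=e^{h_0}$. For $g=ub$ near $g_0$, write $b=\exp(\xi)\,g_0$. Here
$\xi=\xi(g)\in\mathfrak b_-$ is holomorphic in $g$ and vanishes at $g_0$.
Then $\kappa_b^*=\kappa_{g_0}^*\kappa_{\exp\xi}^*$, and $\kappa_{g_0}$ is an
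automorphism of $\cR$ independent of $g$. So by Lemma~\ref{l:key}, near any
point of $\cR$ and for $g$ close enough to $g_0$, the operator $c$
annihilates
\[
g\mapsto\kappa_{\exp\xi(g)}^*\cW(g).
\]

On holomorphic forms of top degree the Lie derivative along $\xi$ is
$d\,\iota_\xi$. If $m$ is the order of $c$, Taylor's formula therefore gives
\[
\kappa_{\exp\xi}^*\cW(g)=\cW(g)+d\,\Theta(g)+(\text{terms vanishing to order
$>m$ at $g_0$}),
\]
where $d$ is the differential on $\cR$ and
\[
\Theta(g)=\sum_{k=1}^m\frac1{k!}\,\iota_\xi\,(d\,\iota_\xi)^{k-1}\,\cW(g).
\]
Applying $c$ at $g_0$ we obtain
\[
(c\,\cW)(g_0)=-d\bigl((c\,\Theta)(g_0)\bigr).
\]
By the definition \eqref{e:D}, the left side is
$e^{\rho(h_0)}(D_ce^{\cF_h})|_{h=h_0}\,\omega$. On the right side, the space
$e^{\cF_{h_0}}\Omega^\bullet$ contains all derivatives of $\cW$ with respect
to $g$ at $g_0$, and it is preserved by $d$ and by contraction with elements
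of $\mathfrak b_-$. By the Leibniz rule it contains $(c\,\Theta)(g_0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $c\in\cZ_+$ and $h_0\in\cO$, and choose $C$ near $h_0$ as in
Definition~\ref{d:adm}. By Lemma~\ref{l:int} and Proposition~\ref{p:exact},
\[
D_cS_\Gamma(h_0)=\int_C(D_ce^{\cF_h})\big|_{h=h_0}\ \omega
=\int_Cd\bigl(e^{\cF_{h_0}}\eta\bigr)=0 .\qedhere
\]
\end{proof}

\begin{rem}
The argument also handles arbitrary eigenvalues, the setting of \cite{Lam}.
Define $\tau:\cR\to T$ by $p_-\dot w_0\in p_+\tau(p)U_-$. For $b=e^hv$,
comparing the two resulting expressions for $b\,p_-\dot w_0$ shows that
$\tau(bp)\,e^{w_0h}\in b'\tau(p)U_-$. Let $\lambda\in\h^*$, and multiply the
integrand by a local branch of $(\tau e^{w_0h})^\lambda$. Then \eqref{e:key}
holds with $\Phi(g\,p_+)$ replaced by $\Phi_\lambda(g\,p_+)\,\tau(p)^\lambda$,
where $\Phi_\lambda(ub)=e^{\chi_+(u)}b^{\rho+\lambda}$. By \eqref{e:HC} we
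have $c\,\Phi_\lambda=\gamma(c)(\lambda)\Phi_\lambda$. The proof of
Proposition~\ref{p:exact} now shows that $D_c-\gamma(c)(\lambda)$ sends the
new integrand into $d(\tau^\lambda e^{\cF_h}\Omega^{N-1})$ for every
$c\in\cZ(\g)$.
\end{rem}

\end{document}
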